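# Complete Suppression of the Snake Instability of an Infinite Dark Soliton in a Dipolar Quantum Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straight dark solitons in scalar condensates have been protected from snaking by limiting their length or by adding a lattice. We prove that neither is needed. In the extended Gross–Pitaevskii theory of a uniform quasi-two-dimensional dipolar liquid at low pressure, there is a tilt of the dipoles at which an infinitely long black soliton has no unstable mode at any transverse wavenumber. The tilt makes the bending energy negative on exactly the band where the soliton has negative inertia. We show that this matching is necessary, so a positive bending energy never protects an infinite soliton. We also obtain the tilt asymptotically and bound the growth rate away from it.

*Introduction*— A dark soliton has negative mass, so an ordinary line tension amplifies its bends. The result is the snake instability of long solitons in two dimensions (2D) [1,2]. The standard remedy is confinement along the nodal line, which excludes the unstable wavelengths [3,4]. A diffusive nonlocal response weakens the instability but leaves an unstable band [5]. Competing nonlinearities support transversely stable kinks [6], but these have no node or phase jump, and dark solitons in droplet-bearing media still snake [7].

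Dipolar interactions have gone further. Nath, Pedri, and Santos showed that they can stabilize an arbitrarily wide nodal plane by reversing its tension, provided that an optical lattice is applied in that plane [8]. Mukherjee and Saito recently removed the lattice [9]. They found numerically that a soliton in a trapped quasi-2D gas is stable for dipoles aligned with it, and they related this to a bending stiffness enhanced by stripe order. Their soliton is confined along its length. Can the interactions alone stabilize an infinite soliton in a uniform fluid?

In this Letter we prove that they can, in the model of Ref. [9] with the in-plane trap removed and the dipoles turned slightly away from the soliton. To our knowledge this is the first infinite dark soliton shown to be linearly stable in a uniform scalar condensate. All results are analytical, with proofs in the End Matter and Supplemental Material.

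*Model*— The quasi-2D extended Gross–Pitaevskii equation with the Lee–Huang–Yang (LHY) term is [9–11]

$$i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2M}+g|\Psi|^2+g_{\rm dd}\,U*|\Psi|^2+g_{\rm LHY}|\Psi|^3\Big]\Psi .$$

For dipoles along the unit vector $\mathbf d$, axial oscillator length $l_z$, and wavevector $\mathbf q=(k,p)$, the kernel is

$$\tilde U=3d_z^2-1+3\Big[\frac{(\mathbf d\cdot\mathbf q)^2}{q^2}-d_z^2\Big]F\Big(\frac{ql_z}{\sqrt2}\Big),\qquad F(s)=\sqrt\pi\,s\,e^{s^2}{\rm erfc}\,s .$$

We place the soliton along $x$ and choose $\mathbf d=(\sqrt{1-2\eta^2},\eta,\eta)$ with $0\le\eta<1/\sqrt3$. The case $\eta=0$ is the in-plane polarization of Ref. [9]. Because $d_y=d_z$, the kernel is constant on $k=0$, so the soliton profile obeys a local equation.

Let $n_0$ be the background density. We measure density in $n_0$, energy in $E_0=g_{\rm LHY}n_0^{3/2}/5$, length in $\xi=\hbar/\sqrt{2ME_0}$, and time in $\hbar/E_0$. Define $\epsilon$ by $[(1-3\eta^2)g_{\rm dd}-g]n_0=(6-2\epsilon)E_0$. The pressure is then $\epsilon n_0E_0$, and $\epsilon\to0^+$ is the self-bound liquid. After removing the chemical potential,

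$$i\partial_t\Psi=\big[-\nabla^2+1-2\epsilon-(6-2\epsilon)|\Psi|^2+5|\Psi|^3+W*|\Psi|^2\big]\Psi, \tag{1}$$

$$2\tilde W=(k^2+2\tau kp)\,G(q),\qquad G(q)=DF(\ell q)/q^2 .$$

Here

$$\tau=\frac{\eta\sqrt{1-2\eta^2}}{1-3\eta^2},\qquad D=\frac{6(1-3\eta^2)g_{\rm dd}n_0}{E_0},\qquad \ell=\frac{l_z}{\sqrt2\,\xi}.$$

The parameters $(\epsilon,\tau,D,\ell)$ are set independently by the density, tilt, scattering length, and axial confinement. For small $\epsilon$, any $D>36$ corresponds to $0<a_s<a_{\rm dd}$.

The black soliton $\psi(y)$ is odd and tends to $\pm1$. For $y\ge0$ its slope $\phi=\psi'$ satisfies

$$\phi^2=(1-\psi)^2\big[\psi^2(1+2\psi)+\epsilon(1+\psi)^2\big]. \tag{2}$$

Define $w$ by $\psi(w)=1/2$. At low pressure $w\simeq\frac12\ln(1/\epsilon)$, and the soliton is a nearly empty channel between two walls, like the wide dark solitons known in one dimension [12].

We linearize with $\Psi=\psi+u+iv$ and Fourier transform along $x$. By conjugation it suffices to take $k\ge0$. Then

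$$\partial_tu=L_-v,\qquad\partial_tv=-L_+u, \tag{3}$$

$$L_-=H+k^2,\qquad L_+=A_k+\tau kT_k,\qquad A_k=L+k^2B_k,$$

where

$$H=-\partial_y^2+\frac{\psi''}{\psi},\quad L=-\partial_y^2+\frac{\phi''}{\phi},\quad B_k=1+\psi G_k\psi,\quad T_k=2\psi\,pG_k\psi .$$

In these operators $p=-i\partial_y$ and $G_k=G(\sqrt{k^2+p^2})$. We write $O[u]=\langle u,Ou\rangle$, and $u_e,u_o$ for the even and odd parts of $u$. The operator $A_k\ge k^2$ preserves parity, while $T_k$ reverses it. A wavenumber is *unstable* if the generator of Eq. (3) has spectrum with positive real part. It is *bounded* if all solutions stay bounded in $H^1(\mathbb R)$ for all time.

*Spectral condition for a stable infinite soliton*— Since $H\psi=0$ and $\psi$ is bounded with a node, the spectrum of $H$ starts at some $-\kappa^2<0$. Thus $L_-$, which governs the inertia, has a negative direction exactly for $k<\kappa$. The energy of real deformations is governed by $L_+$.

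**Proposition.** *Consider any bounded real stationary state $\psi(y)$ with a node, possibly in a potential $V(y)$. Assume that $L_+-L_-$ is bounded and norm continuous in $k$. If no $k>0$ is unstable, then*

$$\inf{\rm spec}\,L_+(\kappa)=0. \tag{4}$$

This follows from the standard index argument [13,14] (Appendix A). It covers stripe backgrounds parallel to the soliton. If all real deformations at $k=\kappa$ cost energy, an infinite soliton is unstable however large its stiffness. This is consistent with Ref. [9], where the length is finite.

Equation (4) is only necessary. Below $\kappa$, a mode of negative energy could still collide with a phonon or a width oscillation and become unstable. Our main result is that Eq. (4) can be met with no such collision.

*Stabilization at a single tilt*— Define the coupling between even and odd deformations by

$$\Lambda(k)=\sup_{u_e,u_o}\frac{k\,|\langle u_o,T_ku_e\rangle|}{\sqrt{A_k[u_e]\,A_k[u_o]}},\qquad \tau_*=\frac1{\Lambda(\kappa)} . \tag{5}$$

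Neither quantity depends on $\tau$.

**Theorem.** *Fix $D,\ell>0$ and let $\epsilon>0$ be sufficiently small.*

*(a) At $\tau=\tau_*$, every $k\neq0$ is bounded. On the whole plane, the linearized evolution in $H^1(\mathbb R^2)$ has norm at most $C_\delta e^{\delta|t|}$ for every $\delta>0$. At every other $\tau\ge0$, some $k$ is unstable.*

*(b) For $0\le\tau\le2\tau_*$, a wavenumber $k>0$ is bounded if*

$$(k-\kappa)\,[1-\tau\Lambda(k)]>0,$$

*and unstable if this product is negative. Every unstable $k$ satisfies $|k-\kappa|\le C_\epsilon|\tau-\tau_*|$, and its growth rate is at most $C_\epsilon|\tau-\tau_*|$.*

*(c) As $\epsilon\to0$,*

$$\kappa\simeq\epsilon,\qquad \tau_*\simeq\ln\frac1\epsilon\,\Big[\frac{\sqrt\pi\,\epsilon\,\ln\ln(1/\epsilon)}{D\ell}\Big]^{1/2}. \tag{6}$$

Here $\simeq$ means that the ratio tends to one. The required tilt $\eta\simeq\tau_*$ vanishes with the pressure.

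*Origin of the negative bending energy*— A two-mode picture, which is not part of the proof, explains the result. The function $\phi$ displaces the channel, and $\tilde\phi={\rm sgn}(y)\phi$ changes its width. For $u\approx a\phi+b\tilde\phi$,

$$L_+[u]\approx\sigma k^2|a|^2+\big(2\epsilon+k^2B_k[\tilde\phi]\big)|b|^2+2\tau k\,{\rm Re}\big(\bar b\,a\,\langle\tilde\phi,T_k\phi\rangle\big),$$

where $\sigma=B_\kappa[\phi]>0$ is the bare stiffness. The tilt couples the slope of the channel to its width. At low pressure the width is soft, so its relaxation can outweigh $\sigma$. The relaxation becomes less effective as $k$ grows, and the bending energy changes sign once. At $\tau_*$ it does so at $k=\kappa$. Energy and inertia then have the same sign at every wavelength, and bends oscillate.

*Role of length and detuning*— On a strip of period $L_x$, only $k\in(2\pi/L_x)\mathbb Z$ occur. For aligned dipoles, $\tau=0$, part (b) gives the exact critical length $2\pi/\kappa\simeq2\pi\xi/\epsilon$. It diverges at low pressure and does not involve the nonlocal stiffness.

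At $\tau_*$ every length is stable. If $\kappa$ is not an allowed wavenumber, part (b) shows that stability persists on an open interval of tilts. For the infinite line, the growth rate vanishes at least linearly in the detuning.

*Conclusions and Outlook*— A uniform dipolar liquid can remove the snake instability of an infinite dark soliton without an in-plane trap, a lattice, or stripe order. It does so by making the bending energy negative. One parameter must be tuned, and the Proposition shows that this is unavoidable.

The theorem concerns linear stability within Eq. (1), and we have not estimated how small $\epsilon$ must be. The two-mode picture suggests that the tilt must be set with relative accuracy of order $\epsilon$, up to logarithms. Since $\Lambda$ and $\kappa$ come from one-dimensional linear problems, they provide a practical way to search for the effect at larger pressure. The nonlinear fate of the negative-energy bending waves remains open.

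## End Matter

*Appendix A: Necessity of the Matching Condition*— Suppose that $L_+$ is positive definite and $L_-$ has negative spectrum. The bottom of the spectrum of $L_-+\gamma^2L_+^{-1}$ is continuous in $\gamma$ and negative at $\gamma=0$. It is at least $2\gamma-\|L_+-L_-\|$, because $L_++\gamma^2L_+^{-1}\ge2\gamma$. It therefore vanishes at some $\gamma>0$.

A null vector $v$, with $u=-\gamma L_+^{-1}v$, gives a solution of Eq. (3) growing as $e^{\gamma t}$. Approximate null vectors likewise put $\gamma$ in the spectrum. The argument also works with $L_\pm$ exchanged.

Stability thus requires $\inf{\rm spec}\,L_+\le0$ for $k<\kappa$ and $\inf{\rm spec}\,L_+\ge0$ for $k>\kappa$. Continuity gives Eq. (4). ∎

*Appendix B: Proof of the Theorem*— Section S1 shows that $H$ has exactly one negative eigenvalue and that $\kappa\simeq\epsilon$. Denote its eigenfunction by $\chi$. Sections S2 and S3 prove two lemmas for small $\epsilon$.

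**Lemma 1.** *(i) The sign of $\inf{\rm spec}\,L_+$ is that of $1-\tau\Lambda(k)$. For $\tau\le2\tau_*$, the nonpositive spectrum of $L_+$ consists of at most one simple isolated eigenvalue.*

*(ii) $\tau_*$ obeys Eq. (6).*

*(iii) There is $c_\epsilon>0$ such that, if $k\ge\kappa$ and $\Lambda(k)\ge\Lambda(\kappa)/2$, then*

$$\Lambda(k')^2\ge[1+c_\epsilon(k-k')]\,\Lambda(k)^2\qquad(0<k'<k).$$

**Lemma 2.** *Let $0<k\le\kappa$, $0\le\tau\le2\tau_*$, and $\Omega=\epsilon^{1/4}k$. There is a hyperplane $\Pi\subset H^1\times H^1$ on which*

$$N(u,v):=L_+[u]+L_-[v]+2\Omega\,{\rm Re}\langle u,v\rangle\ge\tfrac14k^2\big(\|u\|^2+\|v\|^2\big).$$

*The criterion in (b).* If the product in (b) is negative, Appendix A gives instability. If both factors are positive, the conserved energy $L_+[u]+L_-[v]$ is equivalent to the squared $H^1$ norm.

If both factors are negative, $L_\pm$ are invertible and each has one negative direction. Equation (3) also conserves $L_-^{-1}[u]+L_+^{-1}[v]$, and hence

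$$Q=\big(L_+-\Omega^2L_-^{-1}\big)[u]+\big(L_--\Omega^2L_+^{-1}\big)[v].$$

Such combinations are familiar from the theory of definitizable operators [15]. Completing the square gives

$$N\big(u,-\Omega L_-^{-1}u+s\chi\big)=\big(L_+-\Omega^2L_-^{-1}\big)[u]+|s|^2L_-[\chi].$$

Since $N(0,\chi)<0$, we have $(0,\chi)\notin\Pi$. We can therefore choose $s$ so that the argument of $N$ lies in $\Pi$. Lemma 2 yields $L_+-\Omega^2L_-^{-1}\ge k^2/4$.

The same argument with the negative eigenvector of $L_+$ gives $L_--\Omega^2L_+^{-1}\ge k^2/4$. Both operators differ from $-\partial_y^2$ by bounded terms. Thus $Q$ is equivalent to the squared $H^1$ norm, and $k$ is bounded.

*The matched tilt.* Lemma 1(iii) with $k=\kappa$ gives $\Lambda(k')>\Lambda(\kappa)$ for $k'<\kappa$. If $\Lambda(k)\ge\Lambda(\kappa)$ for some $k>\kappa$, the choice $k'=\kappa$ gives a contradiction. Hence $1-\tau_*\Lambda(k)$ has the sign of $k-\kappa$, and all positive $k\ne\kappa$ are bounded.

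At $k=\kappa$ both operators are nonnegative, with simple kernels spanned by $u_+$ and $\chi$. If $\langle u_+,\chi\rangle=0$, then $N$ vanishes on the span of $(u_+,0)$ and $(0,\chi)$, contradicting Lemma 2. Therefore

$$L_+[u]+L_-[v]+|\langle\chi,u\rangle|^2+|\langle u_+,v\rangle|^2$$

is coercive. The energy and both overlaps are conserved, so $k=\kappa$ is bounded too. For $\tau\ne\tau_*$, Eq. (4) fails by Lemma 1(i).

*The whole plane.* At $k=0$, the energy and $\langle\phi,v\rangle$ are conserved. Equations (S5) and (S6) give $H[v]\ge-C\epsilon|\langle\phi,v\rangle|^2$. Hence $L[u]$ and $H[v]$ stay bounded, and by Eq. (S3) so does the part of $u$ orthogonal to $\phi$. Equation (3) then permits at most linear growth of $v$ and quadratic growth of $\langle\phi,u\rangle$.

By Eq. (S8), the generator is a bounded perturbation of its value at $k=0$, Lipschitz in $k\in[0,1]$. The same holds on $H^1$, since $\psi'$ is bounded. Given $\delta>0$, each such $k$ has a time $t_k$ at which the propagator norm is below $e^{\delta t_k}$. This persists near $k$, so compactness gives a uniform bound $C_\delta e^{\delta|t|}$.

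For $k\ge1$, both $L_\pm$ are uniformly equivalent to $-\partial_y^2+k^2$, and energy conservation gives a uniform bound. Plancherel's theorem completes (a).

*Detuning.* An unstable $k$ has either $k\le\kappa$ with $\tau\Lambda(k)\le1$, or $k\ge\kappa$ with $\tau\Lambda(k)\ge1$. In both cases Lemma 1(iii) gives $|k-\kappa|\le C_\epsilon|\tau-\tau_*|$. The generator then differs from that at $(\kappa,\tau_*)$ by at most $C_\epsilon|\tau-\tau_*|$ in norm. The latter generates a bounded evolution, so Duhamel's formula and Grönwall's inequality bound the growth rate. This completes (b). Part (c) is Lemma 1(ii) together with $\kappa\simeq\epsilon$. ∎

## Supplemental Material

Constants $c,C>0$ depend only on $D$ and $\ell$. We write $X\asymp Y$ for $cY\le X\le CY$. We write $X\lesssim Y$ for $X\le Cw^nY$ with some fixed $n$. Every positive power of $\epsilon$ dominates such logarithmic factors.

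### S1. Soliton Profile and Quadratic Forms

**Profile.** Put $h=\sqrt{\psi^2+\epsilon}$ and $\nu=\sqrt{3+4\epsilon}$. For $0\le\psi\le\frac12$, Eq. (2) gives $\phi\asymp h$ and $\phi^2=h^2[1+O(\psi^2)]$. For $\psi\ge\frac12$ it gives $\phi=\nu(1-\psi)[1+O(1-\psi)]$. Integrating $dy=d\psi/\phi$, we find $w=\frac12\ln(1/\epsilon)+O(1)$ and

$$\phi\asymp h\asymp e^{y-w}\quad(0\le y\le w),\qquad \phi\asymp1-\psi\asymp e^{-\nu(y-w)}\quad(y\ge w). \tag{S1}$$

Also

$$I:=\int_0^w\frac{dy}{\phi^{2}}=\int_0^{1/2}\frac{d\psi}{\phi^3}=\frac1\epsilon+O(w).$$

We will use the Hardy inequality, obtained by integrating by parts: for $\beta>0$ and $0<S\le\infty$,

$$\int_0^Se^{-\beta s}|z(s)-z(0)|^2ds\le\frac4{\beta^2}\int_0^Se^{-\beta s}|z'|^2ds. \tag{S2}$$

**The form $L$.** Writing $u=\phi\zeta$ gives $L[u]=\int\phi^2|\zeta'|^2$. Define $a\pm b=\zeta(\pm w)$. Apply Eq. (S2) on each side of $\pm w$, and the Cauchy–Schwarz inequality to $2b=\int_{-w}^w\zeta'$. This gives

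$$u=a\phi+b\tilde\phi+r,\qquad\|r\|^2\le CL[u],\qquad|b|^2\le\tfrac12I\,L[u]. \tag{S3}$$

Consequently $L\ge c\epsilon$ on odd functions, and $L\ge c$ on even functions orthogonal to $\phi$.

**The form $L_-$.** Direct differentiation gives $hHh=-\epsilon m$, where $m=\phi^2/h^2-\psi''/\psi$. We have $m=O(h^2)$ for $0\le\psi\le\frac12$ and $m=O(1-\psi)$ for $\psi\ge\frac12$. Thus $|m|\le Ch\phi$.

The Wronskian identity $\int_0^\infty\psi Hh=-h(0)\phi(0)=-\epsilon$ gives $\int_0^\infty m\psi/h=1$. Since $\int_0^1(h-\psi)\,d\psi\to0$, it follows that $\int_{\mathbb R}m=2+o(1)$.

Write $v_e=h\theta$, $v_o=\psi\vartheta$, and $\theta_w=\theta(w)$. Then

$$L_-[v]=\mathcal E-\epsilon\int m|\theta|^2,$$

$$\mathcal E=\int h^2\big(|\theta'|^2+k^2|\theta|^2\big)+\int\psi^2\big(|\vartheta'|^2+k^2|\vartheta|^2\big)\ge k^2\|v\|^2 .$$

Equations (S1) and (S2) give $\int h\phi\,|\theta-\theta_w|^2\le C\mathcal E$. Also $\int h\phi=1+o(1)$. Therefore

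$$\int m|\theta|^2=[2+o(1)]|\theta_w|^2+O\big(|\theta_w|\sqrt{\mathcal E}+\mathcal E\big), \tag{S4}$$

$$L_-[v]\ge\tfrac12\mathcal E-C\epsilon|\theta_w|^2, \tag{S5}$$

$$\langle\phi,v\rangle=[1+o(1)]\,\theta_w+O(\sqrt{\mathcal E}). \tag{S6}$$

On $y>0$, the function $j=2\psi\phi=(h^2)'=(\psi^2)'$ is a probability density with $j\le2h\phi$. Integration by parts shows that $k\int_0^\infty j|\theta|^2$ and $k\int_0^\infty j|\vartheta|^2$ are each at most $\mathcal E/2$. Since $\langle\tilde\phi,v\rangle=\int_0^\infty j\vartheta$, we obtain

$$|\theta_w|\le\sqrt{\mathcal E/2k}+C\sqrt{\mathcal E},\qquad|\langle\tilde\phi,v\rangle|^2\le\mathcal E/2k. \tag{S7}$$

**The value of $\kappa$.** By Eq. (S5) at $k=0$, $H\ge0$ on the hyperplane $\theta_w=0$. So $H$ has at most one negative eigenvalue.

Fix $\delta\in(0,1)$. For $k=(1+\delta)\epsilon$, Eqs. (S4) and (S7) give $L_-[v]\ge[1-\epsilon/k-o(1)]\mathcal E\ge0$. For $k=(1-\delta)\epsilon$, the even trial function with $\theta=e^{-k\max(|y|-w,0)}$ gives $L_-[v]\le2k-2\epsilon+o(\epsilon)<0$. Hence $\kappa\simeq\epsilon$.

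### S2. Derivation of the Bending Energy: Proof of Lemma 1

**Kernel bounds.** Put $f(q)=qG(q)$. We use the representations

$$f(q)=2D\ell\int_0^\infty e^{-x^2-2\ell qx}dx,\qquad F(s)=\frac1{\sqrt\pi}\int_{\mathbb R}\frac{s^2e^{-x^2}}{s^2+x^2}dx .$$

The first shows that $f,f',f''$, and $qf'$ are bounded, with $f_0:=f(0)=\sqrt\pi D\ell$. The second shows that $F$ is increasing and at most one. Hence $0\le G_k\le C/q$ and $|k\partial_kG_k|\le Ck^2/q^3$. Moreover $k^2G_k\le D$, and $k^2G_k$ increases with $k$.

A dot will denote $k\partial_k$. It follows that

$$\|B_k\|+\|\dot B_k\|\le C/k\quad(k\le1),\qquad\|T_k\|+\|\dot T_k\|\le C. \tag{S8}$$

Let $Z(p)=\int_0^\infty j\,e^{-ipy}dy=e^{-ipw}J(p)$. The Fourier transforms of $\psi\tilde\phi$ and $\psi\phi$ are ${\rm Re}\,Z$ and $i\,{\rm Im}\,Z$. By Eq. (S1), $j\le Ce^{-|y-w|}$. Hence:

- $|{\rm Im}\,Z|\le\min(1,Cw|p|)$;
- $J=1+O(|p|)$;
- $J,J',J''$ are uniformly bounded in $L^2$.

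Integrating the kernel bounds against $|{\rm Im}\,Z|^2$ gives, for $k\le1$,

$$\|B_k\phi\|\lesssim1,\qquad\|\dot B_k\phi\|\lesssim k^{1/2},\qquad\|\dot T_k\phi\|+|\dot B_k[\phi]|\lesssim k^{3/2}. \tag{S9}$$

For the last term we used $|{\rm Im}\,Z|^2\le C(w|p|)^{3/2}$.

**Two matrix elements.** First,

$$\sigma=\|\phi\|^2+\int\frac{dp}{2\pi}\,G_\kappa\,({\rm Im}\,Z)^2=\frac{f_0}{2\pi}\ln w+O(1). \tag{S10}$$

Indeed, the regions $|p|<1/w$ and $|p|>1$ contribute $O(1)$. Between them, $G_\kappa({\rm Im}\,Z)^2=f_0\sin^2(pw)/|p|+O(1)$.

Second,

$$\langle\tilde\phi,T_\kappa\phi\rangle=\frac i\pi\,{\rm Im}\int_0^\infty pG_\kappa J^2e^{-2ipw}dp=-\frac{if_0}{2\pi w}+O(w^{-2}). \tag{S11}$$

Replacing $pG_\kappa$ by $f(p)$ costs $O(\kappa)$, since their difference is at most $C\min(1,\kappa^2/p^2)$. Two integrations by parts then give the result.

**Lower bound on $\Lambda(\kappa)$.** In Eq. (5) take $u_e=\phi$. Take $u_o=I^{-1}\phi\int_0^y\phi^{-2}$ for $|y|\le w$, and $u_o=\tilde\phi$ elsewhere. Then $L[u_o]=2/I\simeq2\epsilon$, and Eq. (S1) gives $\|u_o-\tilde\phi\|=O(\sqrt\epsilon)$. Since $\|\psi u_o\|_{L^1}\le1$, we also have $\kappa^2B_\kappa[u_o]=O(\kappa^2|\ln\kappa|)=o(\epsilon)$. Therefore

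$$\Lambda(\kappa)\ge[1-o(1)]\,\frac{f_0}{2\pi w\sqrt{2\epsilon\sigma}}. \tag{S12}$$

In particular, $\tau_*\lesssim\sqrt\epsilon$.

**Proof of (i).** Let $X=kA_k^{-1/2}T_kA_k^{-1/2}$, acting from even to odd functions. Then $\|X\|=\Lambda(k)\le C/k$, and

$$L_+=A_k^{1/2}\begin{pmatrix}1&\tau X^\dagger\\ \tau X&1\end{pmatrix}A_k^{1/2}.$$

This proves the statement about signs.

If $u_e\perp\phi$, then $A_k[u_e]\ge c\|u_e\|^2$, while always $A_k[u_o]\ge k^2\|u_o\|^2$. The quotient in Eq. (5) is then at most a constant $C_1$. By the min–max principle, $X$ has at most one singular value above $C_1$, and it is simple and isolated. Since $2\tau_*C_1<1$ for small $\epsilon$, statement (i) follows.

**The maximizer.** Assume $k\ge\kappa$ and $\Lambda:=\Lambda(k)\ge\Lambda(\kappa)/2$. Then $\Lambda^{-1}\lesssim\sqrt\epsilon$ and $k\le C/\Lambda\lesssim\sqrt\epsilon$. As $\Lambda>C_1$, the supremum in Eq. (5) is attained by a pair satisfying

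$$\Lambda A_ku_e=kT_ku_o,\qquad\Lambda A_ku_o=kT_ku_e .$$

We can normalize it as $u_e=\phi+r$ with $r\perp\phi$.

The second equation and $L\ge c\epsilon$ on odd functions give $\|u_o\|\lesssim k\epsilon^{-1/2}\|u_e\|$. Pairing the first equation with $r$ gives

$$c\|r\|\le k^2\|B_k\phi\|+Ck\|u_o\|/\Lambda\lesssim k^2(1+\|r\|).$$

Therefore $\|r\|\lesssim k^2$.

**Proof of (ii).** At $k=\kappa$, the maximizer obeys $\kappa^{-2}A_\kappa[u_e]\ge B_\kappa[\phi+r]=\sigma[1+o(1)]$. Applying Eq. (S3) to $u_o$ gives

$$|\langle u_o,T_\kappa u_e\rangle|\le\sqrt{\tfrac12I\,A_\kappa[u_o]}\;\Big(|\langle\tilde\phi,T_\kappa\phi\rangle|+O(\sqrt\epsilon)\Big).$$

Thus Eq. (S12) is asymptotically an equality:

$$\tau_*\simeq\frac{2\pi w\sqrt{2\epsilon\sigma}}{f_0}.$$

Inserting Eq. (S10) and $2w\simeq\ln(1/\epsilon)$ gives Eq. (6).

**Proof of (iii).** At $k'=sk$ with $0<s<1$, use the trial pair $(\phi+sr,\,u_o)$. Then $\Lambda(sk)^2\ge|\mathsf t(s)|^2/[\mathsf e(s)\mathsf o(s)]$, with equality at $s=1$, where

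$$\mathsf t=\langle u_o,T_{sk}(\phi+sr)\rangle,\qquad\mathsf e=k^{-2}L[r]+B_{sk}[\phi+sr],\qquad\mathsf o=A_{sk}[u_o].$$

With all operators evaluated at $sk$,

$$\mathsf t'=\langle u_o,\;s^{-1}\dot T\phi+\dot Tr+Tr\rangle,$$

$$\mathsf e'=s^{-1}\dot B[\phi]+2\,{\rm Re}\langle(\dot B+B)\phi,r\rangle+s\,(\dot B+2B)[r].$$

Equations (S8) and (S9), with $\|r\|\lesssim k^2$, give $|\mathsf t'|\lesssim k^{3/2}\|u_o\|$ and $|\mathsf e'|\lesssim k^{3/2}$, uniformly in $s$.

Next, $\mathsf e(1)\ge c$ and $\mathsf o(1)\ge c\epsilon\|u_o\|^2$. The identity $|\mathsf t(1)|^2=\Lambda^2\mathsf e(1)\mathsf o(1)$ therefore gives $\|u_o\|\lesssim|\mathsf t(1)|$. Together with $|\mathsf t(1)|\le C\|u_o\|$, it also gives $\mathsf o(1)\lesssim\epsilon\|u_o\|^2$.

The relative changes of $\mathsf t$ and $\mathsf e$ are thus at most $(1-s)\delta_1$, where $\delta_1\lesssim k^{3/2}$. Since $k^2G_k$ increases with $k$,

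$$\mathsf o(s)\le[1-(1-s)\delta_2]\,\mathsf o(1),\qquad\delta_2=\frac{k^2\|u_o\|^2}{\mathsf o(1)}\le1,\qquad\frac{k^2}{\epsilon}\lesssim\delta_2 .$$

Because $k\ge\kappa\simeq\epsilon$, we have $\delta_1/\delta_2\lesssim\epsilon/\sqrt k\lesssim\sqrt\epsilon$. Hence

$$\frac{\Lambda(sk)^2}{\Lambda(k)^2}\ge\frac{[1-(1-s)\delta_1]^2}{[1+(1-s)\delta_1]\,[1-(1-s)\delta_2]}\ge1+\tfrac12(1-s)\delta_2 .$$

Finally, $1\lesssim k/\epsilon\lesssim\delta_2/k$, which proves (iii). ∎

### S3. Absence of Mode Collisions: Proof of Lemma 2

Let $0<k\le\kappa$ and $\tau\le2\tau_*\lesssim\sqrt\epsilon$. Decompose $u$ as in Eq. (S3), so that

$$\|u_o\|\le C\sqrt{L[u]/\epsilon},\qquad\|u_e\|\le C\big(|a|+\sqrt{L[u]}\big).$$

The tilt term then obeys

$$2\tau k\,|\langle u_o,T_ku_e\rangle|\lesssim k\big(|a|+\sqrt{L[u]}\big)\sqrt{L[u]} .$$

Since $k\le2\epsilon$, there is a fixed $n$ such that

$$L_+[u]\ge\tfrac12L[u]+k^2\|u\|^2-Cw^nk^2|a|^2. \tag{S13}$$

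For the cross term, write $\langle u,v\rangle=\bar a\langle\phi,v\rangle+\bar b\langle\tilde\phi,v\rangle+\langle r,v\rangle$. Use Eqs. (S3), (S6), and (S7), together with $\|v\|\le\sqrt{\mathcal E}/k$ and $(\epsilon k)^{-1/2}\le\sqrt2/k$. This gives

$$\langle u,v\rangle=[1+o(1)]\,\bar a\,\theta_w+O\Big(|a|\sqrt{\mathcal E}+k^{-1}\sqrt{L[u]\,\mathcal E}\Big). \tag{S14}$$

Define $\Pi$ by the single linear condition $\theta_w=k\epsilon^{-1/2}a$. On $\Pi$, Eqs. (S5), (S13), and (S14) with $\Omega=\epsilon^{1/4}k$ yield

$$N\ge\tfrac12\big(L[u]+\mathcal E\big)+k^2\|u\|^2+\big(\epsilon^{-1/4}-Cw^n\big)k^2|a|^2-C\epsilon^{1/4}\Big(k|a|\sqrt{\mathcal E}+\sqrt{L[u]\,\mathcal E}\Big).$$

For small $\epsilon$, the positive terms absorb the negative ones, uniformly in $k$. What remains is

$$N\ge k^2\|u\|^2+\tfrac14\mathcal E\ge\tfrac14k^2\big(\|u\|^2+\|v\|^2\big).\qquad∎$$
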